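\documentclass[aps,pre,amsmath,amssymb,onecolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\iu}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Manakov system on finite metric graphs:\\ Classification of the networks that are transparent for vector solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all finite networks with weighted Kirchhoff vertex conditions that transmit Manakov solitons without reflection.
Topology, bond lengths, vertex weights and focusing nonlinearity coefficients are arbitrary.
Transparency holds exactly when the bond lengths are synchronized, a sum rule holds at every vertex, and the weights match the nonlinearities.
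In every other network, at each speed, solitons of all but finitely many amplitudes leave a positive fraction of their norm in the input bond for all large times.
For star graphs there are no exceptional amplitudes.
The obstruction is nonlinear: it also applies to networks that reflect no linear wave, of which we give explicit examples.
\end{abstract}

\maketitle

\section{Introduction}
The Manakov system \cite{Manakov} describes two-component pulses in Kerr media and in Bose-Einstein condensates.
When its solitons carry signals through branched waveguides, part of each pulse is usually scattered back at the junctions.
One would like to know which networks are free of this loss.

Sufficient conditions have been known for some time.
For the scalar nonlinear Schr\"odinger equation (NLSE), Sobirov \textit{et al.}~\cite{Sobirov} inserted a soliton ansatz into the conservation laws and found a sum rule for the inverse nonlinearity coefficients.
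Under this rule they built exact solutions on stars, on trees, on loops with arms of equal length, and on combinations of these.
Such balanced stars were analyzed rigorously in Refs.~\cite{KP,KPG}.
Yusupov \textit{et al.} linked the sum rule to transparent boundary conditions, first for the NLSE \cite{YSEM} and then for the Manakov system \cite{YMEM}.
The latter paper is our starting point.
It treats a star with three bonds, takes the vertex weights to be the square roots of the nonlinearity coefficients, and derives the sum rule from a truncated symbolic expansion.
Reflection in the absence of the sum rule is observed numerically for one initial pulse.
The paper also suggests that an arbitrary graph may be placed between the input and output bonds.

The proofs of reflection known to us concern limiting regimes.
Adami \textit{et al.}~\cite{ACFN} treat fast solitons on a star over a finite time interval.
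Caliaro and Noja \cite{CN} treat slow solitons on a class of graphs with unweighted Kirchhoff conditions.
For linear shallow-water waves, Gu, Norton and Nachbin \cite{GNN} show that balance at the junctions does not ensure transparency when the network has cycles.

In the present work we give a necessary and sufficient condition for every finite network, at every speed and over infinite time (the Theorem in Sec.~III\,A).
Sufficiency is the construction of Ref.~\cite{Sobirov}; the new result is necessity.
We assume nothing about the transmitted wave, which may contain radiation or trapped parts.
The main difficulty is that echoes from different vertices can cancel, even at all frequencies, so that linear scattering theory cannot decide the question.
We show that such cancellations cannot persist in the cubic and quintic harmonics of the soliton tail.

Section~II proves that a soliton which leaves nothing behind on a half-line is not perturbed there at all.
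Section~III states and proves the classification.
Section~IV works out examples, and Section~V concludes.

\section{Absence of reflection for the Manakov system on a half-line}

\subsection{Solitons and the Lax pair}
The Manakov system for $\Psi(x,t)\in\mathbb{C}^2$ is $\iu\Psi_t+\frac12\Psi_{xx}+|\Psi|^2\Psi=0$.
If $\Psi=\mathbf{c}\,\psi$ with a constant unit polarization vector $\mathbf{c}$, it reduces to
\begin{equation}\label{nls}
 \iu\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0 .
\end{equation}
The soliton of speed $v>0$ and amplitude $\eta>0$ is $\mathbf{c}\,S$, where
\begin{equation}\label{sol}
 S(x,t)=\eta\sech[\eta(x-vt)]\,e^{\iu vx+\iu(\eta^2-v^2)t/2}.
\end{equation}
Shifts of position and phase are absorbed in $\mathbf{c}$ and in the origin of time.
Throughout, $k=v+\iu\eta$ and $\|\cdot\|$ is the $L^2$ norm.

Equation~\eqref{nls} is the compatibility condition $U_t-V_x+[U,V]=0$ of the Zakharov-Shabat system $m_x=Um$, $m_t=Vm$ \cite{ZS}, with
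\begin{equation*}
 U=\begin{pmatrix}0&\psi\\-\bar\psi&\iu\lambda\end{pmatrix},\qquad
 V=\frac12\begin{pmatrix}\iu|\psi|^2&\lambda\psi+\iu\psi_x\\-\lambda\bar\psi+\iu\bar\psi_x&\iu\lambda^2-\iu|\psi|^2\end{pmatrix}.
\end{equation*}
We write $\lambda=\xi+\iu y$ and $e_1=(1,0)^\top$. Then
\begin{equation}\label{herm}
 V(\bar\lambda)^\dagger=-V(\lambda),\qquad
 H(\lambda):=\frac{V+V^\dagger}{2}=\begin{pmatrix}0&\iu y\psi/2\\-\iu y\bar\psi/2&-\xi y\end{pmatrix}=-H(\bar\lambda).
\end{equation}

\subsection{Rigidity of reflectionless propagation}
The following statement involves no boundary condition at $x=0$.
It therefore applies whatever is attached there.

\begin{proposition}\label{rigid}
Let $\psi\in C(\R;H^1(-\infty,0))$ be bounded in $H^1$ and solve Eq.~\eqref{nls} for $x<0$.
Suppose that $\|\psi(t)-S(t)\|_{H^1}\le Ce^{\delta t}$ for $t\le0$ and some $\delta>0$, and that $\|\psi(t_n)\|\to0$ along a sequence $t_n\to+\infty$.
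Then $\psi=S$ for all $x\le0$ and all $t$.
\end{proposition}

As in the Fokas method \cite{FIS}, we study the $t$-equation at a fixed point $x$.
The aim is to continue the Jost solution across the real $\lambda$ axis, as one does for reflectionless potentials in spectral theory.

\begin{proof}
\textit{Step 1: the Jost solution.}
Let $y>0$, and let $T(x,x')$, $x'\le x$, be the transfer matrix of $m_x=Um$.
Since $U+U^\dagger\le0$, it is a contraction.
The Jost solution $m=\lim_{x'\to-\infty}T(x,x')e_1$ satisfies
\begin{equation*}
 m_1=1+\int_{-\infty}^x\psi m_2\,dx',\qquad m_2=-\int_{-\infty}^xe^{\iu\lambda(x-x')}\bar\psi m_1\,dx'.
\end{equation*}
By Young's inequality, the $l$th term of the iteration series for $m_1$ is at most $(\|\psi\|^2/y)^l/l!$.
Hence $m$ exists, is analytic in $\lambda$, and is Lipschitz in $\psi$ on bounded subsets of $L^2$. Moreover,
\begin{equation}\label{mb}
 0<|m|\le1,\qquad |m_1-1|\le\|\psi(t)\|^2/y,\qquad |m_2|\le\|\psi(t)\|/\sqrt{2y}.
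\end{equation}
For the potential $S$, substitution shows that the Jost solution is $e_1-\iu(\lambda+k)^{-1}(\int_{-\infty}^x|S|^2,\bar S)^\top$.
By the Lipschitz property, the Jost solution for $\psi$ therefore obeys
\begin{equation}\label{past}
 m(x,t,\lambda)\to\frac{\lambda+\bar k}{\lambda+k}\,e_1\qquad(t\to-\infty).
\end{equation}

We check that $m_t=Vm$ for almost every $x$.
If $\psi$ is mollified in time, then
\begin{equation*}
 T_t(x,x')=V(x)T-TV(x')+\int_{x'}^xT(x,x'')\bigl(U_t-V_x+[U,V]\bigr)(x'')\,T(x'',x')\,dx''.
\end{equation*}
The middle factor of the integrand is the error made by exchanging mollification with the cubic term, so it tends to zero locally uniformly.
Along a subsequence, the mollified $\psi_x(x,\cdot)$ converge in $L^2_{\rm loc}$ for almost every $x$.
Thus $T_t=V(x)T-TV(x')$ for almost all $x,x'$.
Given a bounded time interval $I$, there are admissible points $x'\to-\infty$ with $V(x')e_1\to0$ in $L^1(I)$, because $\psi\in L^2(I;H^1)$.
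This gives $m_t=Vm$.

Take $0<\delta'<\min(\delta,\eta v)$.
By Fubini's theorem, $\int_{-\infty}^0e^{-\delta'\tau}(|\psi|+|\psi_x|)(x,\tau)\,d\tau<\infty$ for almost every $x$.
Fix a point $x$ with both properties, and a time $t$.
Constants below may depend on $x$ and $t$, but not on $n$.

\textit{Step 2: continuation from the past.}
Put $W=V-\diag(0,\iu\lambda^2/2)$.
In the domain $\Omega=\{\xi y>-\delta'\}$, the Volterra equation
\begin{equation*}
 \mu(t)=e_1+\int_{-\infty}^t\diag\bigl(1,e^{\iu\lambda^2(t-\tau)/2}\bigr)W(\tau)\mu(\tau)\,d\tau
\end{equation*}
has a unique solution that is bounded in the past.
It is analytic in $\lambda$, and $|\mu(t)|\le Ce^{C|\lambda|}$.
By Eq.~\eqref{past} and uniqueness,
\begin{equation}\label{cont}
 m=\frac{\lambda+\bar k}{\lambda+k}\,\mu
\end{equation}
in the first quadrant, and hence in the connected set $\Omega\cap\{y>0\}$.
Equation~\eqref{cont} continues $m$ to $\Omega$, which contains both axes and the third quadrant.
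The only possible singularity is a simple pole at $-k$.
For real $\lambda$ we have $H=0$, so $|m|=1$.
In the part $|y|\le|\xi|$ of the third quadrant, Eq.~\eqref{herm} gives
\begin{equation*}
 \partial_t|\mu|^2\le2|y\psi\mu_1\mu_2|-2\xi y|\mu_2|^2\le\tfrac12|\psi|^2|\mu|^2 .
\end{equation*}
Hence $\mu(t,\cdot)$ is bounded there.

\textit{Step 3: an estimate from the future.}
For $t_n>t$, let $\nu_n(\tau,\lambda)$ solve $\partial_\tau\nu_n=V\nu_n$ with $\nu_n(t_n)=e_1$.
It is entire in $\lambda$, of order at most two.
Let $\xi>0>y$, and put $s=\xi|y|$ and $\tilde m(\tau)=m(x,\tau,\bar\lambda)$.
By Eq.~\eqref{herm}, $\tilde m^\dagger\nu_n$ does not depend on $\tau$, so its modulus is at most $1$.

Let $e=\tilde m/|\tilde m|$, and let $e'$ be a unit vector orthogonal to $e$.
We have $\partial_\tau\log|\tilde m|=-e^\dagger He$ and $\operatorname{tr}H=s$.
Therefore $\gamma:=e'^\dagger He'=s+\partial_\tau\log|\tilde m|$.
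The $(e',e')$ entry of $H-\gamma$ vanishes and $|e^\dagger\nu_n|\le1/|\tilde m|$, so
\begin{equation*}
 \partial_\tau|\nu_n|=\frac{\nu_n^\dagger H\nu_n}{|\nu_n|}\ge\gamma|\nu_n|-\frac{6|H|}{|\tilde m|},
 \qquad\text{that is,}\qquad
 \partial_\tau\Bigl(e^{-s\tau}\frac{|\nu_n|}{|\tilde m|}\Bigr)\ge-\frac{6|H|e^{-s\tau}}{|\tilde m|^2}.
\end{equation*}
The matrix norm satisfies $|H|\le Cs(1+1/\xi)$, since $\psi$ is bounded.
Integration from $t$ to $t_n$ yields
\begin{equation}\label{key}
 |\nu_n(t,\lambda)|\le C\Bigl(1+\frac1\xi\Bigr)\sup_{\tau\ge t}\frac{e^{-s(\tau-t)/2}}{|\tilde m(\tau)|^2}.
\end{equation}
Let $Y=2\sup_\tau\|\psi(\tau)\|^2$.
By Eq.~\eqref{mb}, the supremum is at most $4$ when $y\le-Y$.

\textit{Step 4: a bound up to the real axis.}
We first note a fact about functions $f$ analytic in the upper half-plane with $|f|\le1$ and $|f(\iu Y)|\ge\frac12$.
On each bounded subset $B$ of the half-plane,
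\begin{equation}\label{L3}
 \bigl\|(\im z)\log|f(z)|\bigr\|_{L^3(B)}\le C(B,Y).
\end{equation}
Indeed, $-\log|f|$ is the sum of a nonnegative harmonic function $h$ and of the Green functions
$g_\zeta(z)=\frac12\log(1+4\im z\im\zeta/|z-\zeta|^2)$ of the zeros $\zeta$ of $f$.
Harnack's inequality gives $(\im z)h(z)\le Ch(\iu Y)$ on $B$.
For $|z-\zeta|<\im\zeta$ we use $g_\zeta\le\log(3\im\zeta/|z-\zeta|)$.
Elsewhere we use $g_\zeta\le2\im z\im\zeta/|z-\zeta|^2$ and $\im z\le2|z-\zeta|$.
These bounds give
$\|(\im z)g_\zeta\|_{L^3(B)}\le C\im\zeta/(1+|\zeta|^2)\le Cg_\zeta(\iu Y)$.
Summation proves Eq.~\eqref{L3}.

Let $w_n=\log^+|\nu_n(t,\lambda)|$ for $y<0$, and $w_n=0$ for $y\ge0$.
Since $|\nu_n|=1$ on $\R$, the function $w_n$ is locally Lipschitz and subharmonic.
Fix a closed disc $B$ in $\{\xi>0\}$.
On its part $y<0$, put $u_l=-\log|m_1(x,t+l,\bar\lambda)|$ for $l=1,2,\dots$.
There $\log|\tilde m|$ is uniformly Lipschitz in $\tau$.
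Equation~\eqref{key} and the inequality $a-b\le a^3/b^2$ ($a\ge0$, $b>0$) give
\begin{equation*}
 w_n\le C+\sup_{l\ge1}\bigl(2u_l-sl/2\bigr)^+\le C\bigl(1+|y|^{-5}G\bigr),\qquad G=\sum_{l\ge1}\frac{(|y|u_l)^3}{l^2}.
\end{equation*}
By Eq.~\eqref{L3}, $G$ is integrable.
So $w_n^{1/7}\le C(1+|y|^{-5/6}+G)$ has an integral over $B$ that is bounded in $n$.

For a nonnegative subharmonic function $w$ and any $q>0$, the supremum of $w^q$ over the concentric disc of half the radius is at most $C_q$ times its mean over $B$ \cite{HL}.
It follows that the $\nu_n(t,\cdot)$ are uniformly bounded on compact subsets of $\{\xi>0,\ y\le0\}$.
In particular, they are uniformly bounded on the boundary of the half-strip $\xi\ge1$, $-Y\le y\le0$.
By the Phragm\'en-Lindel\"of principle and Step~3, they are uniformly bounded on $\{\xi\ge1,\ y\le0\}$.

\textit{Step 5: $m$ is rational.}
For real $\lambda$ the time evolution is unitary, so
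$|\nu_n(t)-m(t)|^2=|e_1-m(t_n)|^2=2\re[1-m_1(t_n)]$.
Poisson's formula and Eq.~\eqref{mb} give
\begin{equation*}
 \int_\R|\nu_n(t,\lambda)-m(x,t,\lambda)|^2\frac{d\lambda}{\pi(1+\lambda^2)}=2\re[1-m_1(x,t_n,\iu)]\le2\|\psi(t_n)\|^2\to0 .
\end{equation*}
By Step~4 and the two-constants theorem, $\nu_n\to m$ in a small half-disc below $\lambda=1$.
By Vitali's theorem, $\nu_n$ converges in the whole fourth quadrant.
The limit agrees with $m$ on the intersection of this quadrant with $\Omega$, which is connected.
Hence $m$ is meromorphic in $\mathbb{C}$, with at most a simple pole at $-k$.

For large $|\lambda|$, we have shown that $m$ is bounded outside the sector $|\xi|<-y$.
Inside this sector $|m|\le Ce^{C|\lambda|}$.
In $\Omega$ this is Step~2, and outside $\Omega$ it follows from Eq.~\eqref{key} with $1/\xi\le|y|/\delta'$.
The sector has opening $\pi/2$, so $m$ is bounded at infinity by the Phragm\'en-Lindel\"of principle.
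With Eq.~\eqref{mb} we get
$m=e_1+M(x,t)/(\lambda+k)$.
By continuity this holds for all $x$.

\textit{Step 6: conclusion.}
Insert this form into $m_x=Um$ and compare powers of $\lambda$.
With $\rho=\int_{-\infty}^x|\psi|^2$, we find $M=-\iu(\rho,\bar\psi)^\top$ and $\psi_x=(\iu v+\eta-\rho)\psi$.
Thus $|\psi|^2=2\eta\rho-\rho^2$ and
$\psi_{xx}=2\iu v\psi_x+(|k|^2-2|\psi|^2)\psi$.
Equation~\eqref{nls} becomes the linear equation $\psi_t+v\psi_x=\frac\iu2|k|^2\psi$, which $S$ also solves.
So $|\psi-S|$ is constant on the lines $x-vt=\text{const}$.
It tends to zero along them as $t\to-\infty$, and therefore $\psi=S$.
\end{proof}

\section{Transparency conditions for the Manakov system on metric graphs}

\subsection{Manakov system on a finite metric graph}
A \textit{network} is a connected metric graph with finitely many bonds, each finite or semi-infinite.
The \textit{input bond} $j=1$ is the half-line $x\le0$, attached at a vertex $O$.
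The union of the other bonds is denoted by $\Gamma$.
The \textit{height} $x$ of a point of $\Gamma$ is its distance from $O$.
On bond $j$ we consider
\begin{equation}\label{man}
 \iu\partial_t\Psi_j+\tfrac12\partial_x^2\Psi_j+\beta_j|\Psi_j|^2\Psi_j=0,\qquad\beta_j>0 .
\end{equation}
By rescaling $\Psi$ we take $\beta_1=1$.
Every end of a bond $j$ at a vertex $P$ carries a real weight $\alpha_{jP}\ne0$.

If the height has a local maximum inside a bond, we insert a vertex there, with both weights equal to $1$.
This does not change the dynamics.
The height then serves as the coordinate on every bond, $x_j^-<x<x_j^+$.
The bonds at $P$ split into a nonempty set $\mathrm{In}(P)$ below $P$ and a set $\mathrm{Out}(P)$ above it.
The vertex conditions are those of Ref.~\cite{YMEM}:
\begin{equation}\label{vc}
 \alpha_{jP}\Psi_j(P)\ \text{is independent of }j,\qquad
 \sum_{j\in\mathrm{In}(P)}\frac{\partial_x\Psi_j(P)}{\alpha_{jP}}=\sum_{j\in\mathrm{Out}(P)}\frac{\partial_x\Psi_j(P)}{\alpha_{jP}} .
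\end{equation}
They define a self-adjoint operator $\mathcal{L}=-\partial_x^2\ge0$.
Its form domain $\mathcal{H}$ consists of the bondwise $H^1$ functions that obey the first condition.
By the standard energy method \cite{Caz}, data in $\mathcal{H}$ give a unique global solution, continuous and bounded in $\mathcal{H}$.
It conserves the norm $N=\|\Psi\|^2$ and the energy $E=\frac12\int(|\Psi_x|^2-\beta|\Psi|^4)$.

We regard $S$ as a function on the network that vanishes on $\Gamma$.
An \textit{incoming soliton} with parameters $(v,\eta)$ is a solution such that
\begin{equation}\label{inc}
 \|\Psi(t)-\mathbf{c}\,S(t)\|_{H^1}\le Ce^{\delta t}\qquad(t\le0)
\end{equation}
for some $\delta>0$ and some unit vector $\mathbf{c}$, the norm being taken bondwise.
Its \textit{reflection coefficient} is
\begin{equation*}
 R=\liminf_{t\to+\infty}\|\Psi_1(t)\|^2/N .
\end{equation*}

We call the network \textit{matched} if the following three conditions hold.
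\begin{itemize}
\item[(M1)] No vertex had to be inserted. Equivalently, the length of each original finite bond is the difference of the heights of its ends.
\item[(M2)] At every vertex,
\begin{equation*}
 \sum_{j\in\mathrm{In}(P)}\frac1{\beta_j}=\sum_{j\in\mathrm{Out}(P)}\frac1{\beta_j}.
\end{equation*}
\item[(M3)] There are signs $\sigma_j=\pm1$, with $\sigma_1=1$, such that at every vertex $\sigma_j\alpha_{jP}/\sqrt{\beta_j}$ is independent of $j$.
\end{itemize}
An inserted vertex has no outgoing bond, so (M2), imposed at all vertices, implies (M1).

\begin{theorem}
On every network, incoming solitons exist for all $v,\eta>0$ and all polarizations.
\begin{itemize}
\item[(a)] If the network is matched, then for all $v$, $\eta$ and $\mathbf{c}$ there is an incoming soliton with $R=0$.
\item[(b)] If it is not matched, then for each $v>0$ there is a finite set $\mathcal{E}_v$ such that every incoming soliton of speed $v$ and amplitude $\eta\notin\mathcal{E}_v$ has $R>0$.
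\item[(c)] If it is a star of semi-infinite bonds and is not matched, then every incoming soliton has $R>0$.
\end{itemize}
\end{theorem}

Part (a) follows as in Ref.~\cite{Sobirov}.
If $\Phi$ solves the Manakov system on the line, then $\Psi_j=\sigma_j\Phi/\sqrt{\beta_j}$ solves Eq.~\eqref{man}.
It satisfies Eq.~\eqref{vc} by (M2) and (M3).
The choice $\Phi=\mathbf{c}\,S$ gives $R=0$.
The remaining claims are proved in the next three subsections.

\subsection{Existence of incoming solitons}
We adapt the backward construction of Martel and Merle \cite{MM}.
It suffices to treat scalar fields.
On the line, put $\mathcal{P}(u)=\im\int\bar uu_x$ and $\mathcal{A}=E+\frac12|k|^2N-v\mathcal{P}$.
Let $\mathcal{O}$ be the set of translates and phase rotations of the line soliton \eqref{sol}.
After a Galilean boost, Weinstein's coercivity estimate \cite{W} states that, for $u$ close to $\mathcal{O}$ in $H^1(\R)$,
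\begin{equation}\label{wein}
 \dist_{H^1}(u,\mathcal{O})^2\le C_1[\mathcal{A}(u)-\mathcal{A}(S)]+C_2[N(u)-N(S)]^2 .
\end{equation}

For $t<0$, choose smooth functions $\theta_1,\theta_2$ of $x/(vt)$ with $\theta_1^2+\theta_2^2=1$.
We take $\theta_1=1$ for $x\le vt/2$, and $\theta_1=0$ for $x\ge vt/4$ and on $\Gamma$.
Let $\delta=\eta v/4$, so that $S$ and its derivatives are $O(e^{2\delta t})$ in $L^2(x\ge vt/2)$.
Let $\psi$ be the solution with $\psi(T)=\theta_1S(T)$.
Suppose that
\begin{equation}\label{boot}
 \|\psi(t)-S(t)\|_{H^1}\le e^{\delta t}
\end{equation}
on an interval $[T,T_1]$, where $T_1\le T_0$ and $T_0$ is very negative.
We regard $u=\theta_1\psi$ as a function on $\R$ and put $\epsilon=e^{\delta t}|t|^{-1/2}$.

The derivatives of $\theta_{1,2}$ are $O(1/|t|)$, and $\psi=O(e^{\delta t})$ in $H^1$ on their support.
The local momentum law therefore gives $d\mathcal{P}(u)/dt=O(\epsilon^2)$.
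For the same reason, the conserved quantity $E+\frac12|k|^2N$ of $\psi$ is the sum of its values at $u$ and at $\theta_2\psi$, up to $O(\epsilon^2)$.
Since $\theta_2\psi$ is small, comparison with time $T$ gives
\begin{equation*}
 \mathcal{A}(u)-\mathcal{A}(S)+c\|\theta_2\psi\|_{H^1}^2\le C\epsilon^2,\qquad N(u)-N(S)=O(e^{2\delta t}),
\end{equation*}
with $c>0$.
By Eq.~\eqref{wein}, $\dist_{H^1}(u,\mathcal{O})+\|\theta_2\psi\|_{H^1}\le C\epsilon$.
Hence $u-S=\tau_1Z_1+\tau_2Z_2+O(\epsilon)$ in $H^1$, with $Z_1=\iu S$, $Z_2=S_x$ and real $\tau_{1,2}$.

Let $\ell_i=\re(Z_i,u-S)$.
The equation for $u$ gives $\dot\ell_i=\Lambda_i(t)[u-S]+O(e^{2\delta t})$.
Here $\Lambda_i(t)$ is the real-linear functional produced by the NLSE linearized at $S$, and it is uniformly bounded on $L^2$.
It annihilates $Z_1$ and $Z_2$, because these solve the linearized equation and have a constant Gram matrix.
Thus $\dot\ell_i=O(\epsilon)$, and integration from $T$ gives $\ell_i=O(\epsilon)$.
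The real Gram matrix is invertible, so $\tau_i=O(\epsilon)$.

We conclude that $\|\psi-S\|_{H^1}\le C\epsilon\le\frac12e^{\delta t}$, for a suitable $T_0$ independent of $T$.
By continuity, Eq.~\eqref{boot} holds on all of $[T,T_0]$.
As $T\to-\infty$, a subsequence of these solutions converges locally uniformly, and weakly in $\mathcal{H}$ at each time.
The limit is a weak solution that satisfies Eq.~\eqref{boot} for $t\le T_0$.
Weak solutions bounded in $\mathcal{H}$ are unique by Gronwall's inequality in $L^2$.
So the limit is the restriction of a global solution, which is an incoming soliton.

\subsection{Conditions on the harmonics of the soliton tail}
Let $z(t)=2\eta e^{-\iu k^2t/2}$, so that $|z|=2\eta e^{\eta vt}$.
For $x>vt$, Eq.~\eqref{sol} expands as
\begin{equation*}
 S=\sum_{n\ge0}z|z|^{2n}s_n(x),\qquad s_n=(-4\eta^2)^{-n}e^{\iu kx-2n\eta x}.
\end{equation*}
Define $k_n$ in the first quadrant by $k_n^2=k^2+4\iu n\eta v$.
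For $n\ge1$, $k_n^2$ has the same real part as $k^2$ and a larger modulus, so $\im k_n>\eta$.
A sum $\sum z|z|^{2n}f_n(x)$ solves the scalar form of Eq.~\eqref{man} through fifth order if
\begin{equation}\label{hier}
 f_n''+k_n^2f_n=-2\beta\mathcal{N}_n[f],\qquad
 \mathcal{N}_0=0,\quad \mathcal{N}_1=|f_0|^2f_0,\quad \mathcal{N}_2=2|f_0|^2f_1+f_0^2\bar f_1 .
\end{equation}

For $n=0,1,2$, set $f_n=s_n$ on the input bond.
On $\Gamma$, let $f_n$ be the $H^2$ solution of Eq.~\eqref{hier} that satisfies all of Eq.~\eqref{vc} except the derivative condition at $O$.
It exists and is unique, because $k_n^2$ is not real and the operator $\mathcal{L}_\Gamma$ on $\Gamma$ with a Dirichlet condition at $O$ is self-adjoint.
Let $\Delta_n(v,\eta)$ be the difference of the two sides of the omitted condition.

\begin{lemma}\label{harm}
If an incoming soliton has $R=0$, then
\begin{equation}\label{delta}
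 \Delta_0=\Delta_1=\Delta_2=0 .
\end{equation}
\end{lemma}

\begin{proof}
The component of $\Psi$ orthogonal to $\mathbf{c}$ solves a linear Schr\"odinger equation with a real potential.
Its norm is constant, and by Eq.~\eqref{inc} it is zero.
So $\Psi=\mathbf{c}\,\psi$, and Proposition~\ref{rigid} gives $\psi=S$ on the input bond.

Let $\phi=\sum_{n\le2}z|z|^{2n}f_n$.
Let $\zeta$ be a real function, smooth on each bond, that satisfies Eq.~\eqref{vc}, is supported near $O$, and has $\zeta_1(0)=1$.
As $t\to-\infty$, the difference $\epsilon(t)=S(0,t)-\phi_1(0,t)$ and its derivative are $O(|z|^7)$.
The function $w=\psi-\phi-\epsilon\zeta$ on $\Gamma$ vanishes at $O$.
It solves $\iu w_t-\frac12\mathcal{L}_\Gamma w=F$ weakly, with
\begin{equation*}
 \|F\|\le Ce^{2\delta t}\|w\|+C|z|^7 .
\end{equation*}
Here we have taken $\delta\le\eta v$ and used that $\psi$ and $\phi$ are uniformly $O(e^{\delta t})$ on $\Gamma$.
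Since $\|w\|\to0$ as $t\to-\infty$, Duhamel's formula and Gronwall's inequality give $\|w\|=O(|z|^7)$.

Now test the equations for $\psi$ and $\phi$ on the whole network against $\zeta$, and move both derivatives onto $\zeta$.
The only boundary terms come from the $\Delta_n$, and we obtain
\begin{equation*}
 \iu\frac{d}{dt}(\zeta,\psi-\phi)=\frac12\sum_{n\le2}z|z|^{2n}\Delta_n+O(|z|^7).
\end{equation*}
Integration from $-\infty$ gives $\sum_{n\le2}z|z|^{2n}\Delta_n/k_n^2=O(|z|^7)$, which implies Eq.~\eqref{delta}.
\end{proof}

\begin{lemma}\label{unb}
Fix $v>0$. If Eq.~\eqref{delta} holds for infinitely many $\eta>0$, then it holds for an unbounded set of $\eta$.
\end{lemma}

\begin{proof}
Since $k_n^2\ne0$ for $\eta\ge0$, the functions $k_n$ and $\bar k_n$ of $\eta$ extend analytically to a connected complex neighborhood of $[0,\infty)$.
By induction on $n$, on each bond $f_n$ and $\bar f_n$ are finite sums of terms $C(\eta)x^le^{\iu q(\eta)x}$, with $q$ analytic and $C$ meromorphic.
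On the semi-infinite bonds of $\Gamma$ we have $\im q>0$ for $\eta>0$.
Indeed, a source of this form has a particular solution of the same form.
One divides by powers of $k_n^2-q^2$ or, if this vanishes identically, raises $l$ and divides by powers of $q$.
The constants of the homogeneous solutions then solve a square linear system, whose determinant is analytic and nonzero for $\eta>0$.

So, off a locally finite subset of $[0,\infty)$, each $\Delta_n$ agrees with a function meromorphic near $[0,\infty)$.
If the common zeros have a finite accumulation point, these three functions vanish identically.
Otherwise the zeros are already unbounded.
\end{proof}

For $\im\kappa>0$, let $F_\kappa$ be the linear scattering solution.
It solves $F''+\kappa^2F=0$ and Eq.~\eqref{vc}, lies in $L^2(\Gamma)$, and equals $e^{\iu\kappa x}+r(\kappa)e^{-\iu\kappa x}$ on the input bond.
Since the weights are real, $\bar F_\kappa=F_{-\bar\kappa}$.
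The condition $\Delta_0=0$ says that $f_0=F_k$ and $r(k)=0$.

Suppose in addition that $\Delta_n=0$ and $r(k_n)=0$, for $n=1$ or $2$.
Apply Green's formula to $f_n$ and $F_{k_n}$ on $\Gamma$.
The only boundary term is the Wronskian of $s_n$ and $e^{\iu k_nx}$ at $x=0$, exactly as for a half-line. Therefore
\begin{equation}\label{J}
 J_n:=\int_\Gamma\beta\,\mathcal{N}_n[f]\,F_{k_n}\,dx-\int_0^\infty\mathcal{N}_n[s]\,e^{\iu k_nx}\,dx=0 .
\end{equation}

\subsection{Classification of the transparent networks}
To prove (b), fix $v$ and suppose that $R=0$ occurs for infinitely many amplitudes.
By Lemmas~\ref{harm} and \ref{unb}, Eq.~\eqref{delta} holds along a sequence $\eta\to\infty$.
We show that the network is matched.

\textit{Step 1: no linear wave returns to the input bond.}
The scattering matrix of a vertex is $2\mathbf{n}\mathbf{n}^\top-I$, where $\mathbf{n}$ is the unit vector along $(1/\alpha_{jP})_j$.
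It is real and independent of $\kappa$.
We expand $F_\kappa$ as a sum over walks that start at $O$ \cite{KS}.
Each walk contributes a product of vertex coefficients times $e^{\iu\kappa\cdot\text{length}}$.
The number of walks grows at most exponentially with their length, so the sum converges absolutely for large $\im\kappa$.
On bond $j$ it reads
\begin{equation}\label{walk}
 F_\kappa=\sum_{L\ge0}A_{j,L}\,e^{\iu\kappa(L+x)}+\sum_{L\ge2x_j^+}B_{j,L}\,e^{\iu\kappa(L-x)} .
\end{equation}
The coefficients are real and independent of $\kappa$, and $L$ runs over a locally finite set.
The second sum is absent on the semi-infinite bonds of $\Gamma$.
Put $a_j=A_{j,0}$, so that $a_1=1$.

We have $r(\kappa)=\sum_LB_{1,L}e^{\iu\kappa L}$.
A first nonzero term would dominate $r(k)$ as $\eta\to\infty$.
Hence all $B_{1,L}$ vanish, $r\equiv0$, and $J_1=J_2=0$ along our sequence.

\textit{Step 2: there is no echo inside the network.}
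Suppose that some $B_{j,L}\neq0$.
Let $2D$ be the least such $L$, and put $b_j=B_{j,2D}$.
A bond with $b_j\ne0$ is a finite bond of $\Gamma$ with $x_j^-<x_j^+\le D$.

At a vertex $P$ of height $d<D$, compare the coefficients of $e^{\iu\kappa d}$ in the continuity condition.
This shows that $\alpha_{jP}a_j$ is independent of $j$.
By induction on the height, $a_j\ne0$ whenever $x_j^-<D$.
Thus, with $x_*=\min\{x_j^-:b_j\ne0\}<D$,
\begin{equation}\label{pos}
 \Sigma_*:=\sum_{j:\,x_j^-=x_*}\beta_ja_j^2b_j^2>0 .
\end{equation}
We will isolate this sum of squares in $J_1$.

The integrand of $J_1$ on $\Gamma$ is $\beta F_kF_kF_{-\bar k}F_{k_1}$.
Write $k_1=\iu\eta+\omega$. The definition of $k_1$ gives
\begin{equation}\label{om}
 2\iu\eta=\frac{v^2-\omega^2}{\omega-3v},\qquad \im\omega>0,\qquad \omega=3v+\frac{4\iu v^2}{\eta}+O(\eta^{-2}).
\end{equation}
Insert Eq.~\eqref{walk} into the four factors.
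A term is labelled by four signs $\varsigma_i=\pm$ and four exponents $L_i$.
We put $\ell_i=L_i+\varsigma_ix\ge0$ and $\Lambda=\sum_i\ell_i$.
Up to its constant coefficient, the term has the antiderivative
\begin{equation*}
 \frac{e^{-\eta\Lambda}\,e^{\iu v(\ell_1+\ell_2-\ell_3)}\,e^{\iu\omega\ell_4}}{\iu q},\qquad
 q=\iu\eta\sum_i\varsigma_i+v(\varsigma_1+\varsigma_2-\varsigma_3)+\varsigma_4\omega .
\end{equation*}
By Eq.~\eqref{om}, $q$ is a nonzero rational function of $\omega$.
If $\sum\varsigma_i\ne0$, then $1/q$ vanishes at $\omega=3v$.
Otherwise $q=\pm(\omega+v)$ or $q=\pm(\omega-3v)$.
So $1/q=O(\eta)$ in all cases, and $1/q$ has a pole at $\omega=3v$ only for the sign patterns $(-,-,+,+)$ and $(+,+,-,-)$.

Evaluation at the ends of the bonds gives
\begin{equation}\label{series}
 J_1=\sum_\Lambda e^{-\eta\Lambda}C_\Lambda(\omega),\qquad C_\Lambda(\omega)=\sum_{\ell}e^{\iu\omega\ell}Q_{\Lambda,\ell}(\omega).
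\end{equation}
Here $\Lambda$ runs over a locally finite set, $\ell$ runs over the finitely many values of $\ell_4$, and the $Q_{\Lambda,\ell}$ are rational.
The half-line integral in Eq.~\eqref{J} is part of $C_0$.

Consider the residue of $Q_{4D,x_*}$ at $\omega=3v$.
In both singular patterns $\Lambda=\sum L_i\ge4D$.
Equality requires $L_i=2D$ for the two minus signs and $L_i=0$ for the two plus signs.
The constant coefficient is then $\beta_ja_j^2b_j^2$, so only bonds with $b_j\neq0$ contribute.
In the pattern $(+,+,-,-)$ we have $\ell_4=2D-x\ge D>x_*$, so this pattern does not enter $Q_{4D,x_*}$.
In the pattern $(-,-,+,+)$ we have $\ell_4=x$, so $x=x_*$.
By the minimality of $x_*$, this is the lower end of the bond.
The residue is therefore
\begin{equation*}
 \iu\,e^{\iu v(4D-3x_*)}\,\Sigma_*\ne0 .
\end{equation*}

Distinct exponentials $e^{\iu\omega\ell}$ are linearly independent over the rational functions.
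Hence $C_{4D}\not\equiv0$.
Let $\Lambda_0$ be the least $\Lambda$ with $C_\Lambda\not\equiv0$.
Since $C_{\Lambda_0}$ is meromorphic at $3v$, Eq.~\eqref{om} gives $|C_{\Lambda_0}|\ge c\eta^{-l}$ for some $l$ and all large $\eta$.
By absolute convergence and $|e^{\iu\omega\ell}|\le1$, the later terms of Eq.~\eqref{series} add up to $O(\eta e^{-\eta\Lambda_1})$ with $\Lambda_1>\Lambda_0$.
So $J_1\ne0$ for all large $\eta$, a contradiction.

Thus all $B_{j,L}$ vanish.
By the continuity conditions and induction on the height, $F_\kappa=a_je^{\iu\kappa x}$ with $a_j\ne0$.
At every vertex,
\begin{equation}\label{bal}
 \alpha_{jP}a_j\ \text{is independent of }j,\qquad\sum_{j\in\mathrm{In}(P)}a_j^2=\sum_{j\in\mathrm{Out}(P)}a_j^2 .
\end{equation}
The second identity is the derivative condition multiplied by the common value of $\alpha_{jP}a_j$.

\textit{Step 3: the weights match the nonlinearities.}
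Put $\varepsilon_j=\beta_ja_j^2-1$.
If all $\varepsilon_j$ vanish, then $a_j=\sigma_j/\sqrt{\beta_j}$, and Eq.~\eqref{bal} gives (M3) and (M2), hence also (M1).
It remains to prove that they vanish.

Let $\sum^x$ denote the sum over the bonds that cross the height $x$.
By Eq.~\eqref{bal}, $\sum^xa_j^2=1$.
With $p=k+2\iu\eta$, we get
\begin{equation}\label{J1}
 J_1=\int_0^\infty e^{\iu(p+k_1)x}\,{\textstyle\sum^x}a_j^2\varepsilon_j\,dx .
\end{equation}
The sum is a step function of $x$.
Its first nonzero step would dominate as $\eta\to\infty$, so
\begin{equation}\label{mean}
 {\textstyle\sum^x}a_j^2\varepsilon_j=0\qquad\text{for almost all }x>0 .
\end{equation}

Define $g_j=f_{1,j}-a_js_1$ and $h_j=a_j\varepsilon_je^{\iu px}$.
Both vanish on the input bond.
Since $\Delta_1=0$, $g$ satisfies Eq.~\eqref{vc}, and Eq.~\eqref{hier} reads $(\mathcal{L}-k_1^2)g=2h$.
By Eqs.~\eqref{vc} and \eqref{bal}, the function $\sum^xa_jg_j$ is $C^1$ on $\R$.
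By Eq.~\eqref{mean}, it solves $f''+k_1^2f=0$.
It vanishes for $x<0$, and therefore everywhere.
Insert $f_{1,j}=a_js_1+g_j$ and $\beta_ja_j^2=1+\varepsilon_j$ into Eq.~\eqref{J}.
Only the terms that contain both $\varepsilon_j$ and $g_j$ survive, and
\begin{equation}\label{J2}
 J_2=\int_\Gamma e^{\iu Kx}\bigl(2\bar hg+h\bar g\bigr)\,dx,\qquad K=k_2+\bar k .
\end{equation}

Suppose that $h\ne0$, and let $x_0=\min\{x_j^-:\varepsilon_j\ne0\}$.
As $\eta\to\infty$, $\|h\|^2$ is of order $e^{-6\eta x_0}/\eta$, and $\|(x-x_0)h\|\le C\|h\|/\eta$.
Also $\im K>0$ and $K\to6v$, so $|e^{\iu K(x-x_0)}-1|\le C(x-x_0)$ on the support of $h$.
Since $\mathcal{L}\ge0$ and $k_1^2=-\eta^2+O(\eta)$, the resolvent identity gives
$g=2(\mathcal{L}+\eta^2)^{-1}h+O(\eta^{-3}\|h\|)$ in $L^2$.
Hence
\begin{equation*}
 e^{-\iu Kx_0}J_2=6\bigl(h,(\mathcal{L}+\eta^2)^{-1}h\bigr)+O(\eta^{-3}\|h\|^2).
\end{equation*}
Take $\varphi=\chi(\eta(x-x_0))h$, where $\chi\ge0$ is a smooth bump supported in $(1,2)$.
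For large $\eta$ its support contains no vertex.
The Cauchy-Schwarz inequality gives
\begin{equation*}
 \bigl(h,(\mathcal{L}+\eta^2)^{-1}h\bigr)\ge\frac{|(\varphi,h)|^2}{\|\varphi'\|^2+\eta^2\|\varphi\|^2}\ge c\,\eta^{-2}\|h\|^2 .
\end{equation*}
So $J_2\ne0$ for all large $\eta$, a contradiction. This proves (b).

\textit{Step 4: star graphs.}
Suppose that a single incoming soliton on a star has $R=0$.
Here $r$ is constant, so $\Delta_0=0$ gives $r\equiv0$.
Then $F_\kappa=a_je^{\iu\kappa x}$, Eq.~\eqref{bal} holds, and $J_1=J_2=0$.
The sum in Eq.~\eqref{J1} is constant, so Eqs.~\eqref{mean} and \eqref{J2} hold with no restriction on $\eta$.

Since $k_1^2-p^2=8\eta^2$ and $g_j(0)=0$, we have
$g_j=a_j\varepsilon_j(e^{\iu k_1x}-e^{\iu px})/(4\eta^2)$.
With $Z=K+6\iu\eta$ and $d=k_1-p$, Eq.~\eqref{J2} becomes
\begin{equation*}
 J_2=-\frac{\iu}{4\eta^2Z}\Bigl[\frac{2d}{Z+d}-\frac{\bar d}{Z-\bar d}\Bigr]\sum_ja_j^2\varepsilon_j^2 .
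\end{equation*}
From $\im k_{1,2}>\eta$ we get $|Z|>6\eta$ and $0<|d|=8\eta^2/|k_1+p|<2\eta$.
Hence $2|Z-\bar d|\ge2|Z|-2|d|>|Z|+|d|\ge|Z+d|$, and the bracket is nonzero.
So all $\varepsilon_j$ vanish and the star is matched.
This proves (c) and completes the proof of the Theorem. \qed

\section{Exactly solvable examples}
\textit{The star with three bonds.}
For $\alpha_j=\sqrt{\beta_j}$, part (c) shows that $1/\beta_1=1/\beta_2+1/\beta_3$ is necessary for the reflectionless passage of even one soliton.
With the values $\beta_2=2$ and $\beta_3=3$ of Ref.~\cite{YMEM}, $R$ can vanish only at $\beta_1=1.2$, whatever the speed and amplitude.
The choice $\alpha_j=\sqrt{\beta_j}$ is itself forced, up to signs and a common factor.
For example, the star with equal $\beta_j$ and $\alpha_2=\alpha_3=\sqrt2\,\alpha_1$ reflects no linear wave, yet it reflects part of every soliton.

\textit{Loops.}
Join $O$ to a second vertex by two arms of different lengths, and attach any number of semi-infinite bonds there.
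The height has a maximum inside the longer arm, so (M1) fails and no choice of coefficients gives transparency.
The graph between the input and the outputs therefore cannot be arbitrary.
In general, a metric graph can be made transparent if and only if (M1) holds and every vertex has an outgoing bond.
In that case one shares the incoming sum of $1/\beta_j$ among the outgoing bonds, in order of increasing height, and sets $\alpha_{jP}=\sqrt{\beta_j}$.

\textit{A network whose linear echoes cancel.}
The following example is modeled on the constant-resistance networks of filter theory.
Take $\alpha_{jP}=\sqrt{\beta_j}$ and $\beta_1=1$.
Two bonds of unit length with $\beta=2$ leave $O$.
The first ends at a vertex that carries a semi-infinite bond with $\beta=4/3$ and a dead end of unit length with $\beta=4$.
The second continues into a semi-infinite bond with $\beta=4$.

Define the admittance $\mathcal{Y}=F_\kappa'/(\iu\kappa\beta F_\kappa)$.
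By Eq.~\eqref{vc}, the admittances of the outgoing bonds add at each vertex.
A semi-infinite outgoing bond has $\mathcal{Y}=1/\beta$.
A unit bond with load $\mathcal{Y}_L$ at its upper end has
$\mathcal{Y}=(\mathcal{Y}_L+\tau/\beta)/(1+\beta\tau\mathcal{Y}_L)$ at its lower end, where $\tau=-\iu\tan\kappa$.
The two loads are $(3+\tau)/4$ and $1/4$.
The total admittance at $O$ is
\begin{equation*}
 \frac{3}{2(2+\tau)}+\frac{1+2\tau}{2(2+\tau)}=1,
\end{equation*}
so $r\equiv0$.
Seen from the input bond, the linear problem on this network cannot be distinguished from that on a straight line.
But (M2) fails, and at each speed all but finitely many amplitudes have $R>0$.
This shows that Step~2 of Sec.~III\,D cannot be replaced by a linear argument.

\section{Conclusions}
A finite network with weighted Kirchhoff conditions is transparent for Manakov solitons if and only if it satisfies (M1)--(M3).
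On a star, one reflectionless soliton forces these conditions.
On a general network, infinitely many amplitudes at a single speed force them, and the network then carries every solution of the Manakov system on the line.
The proofs apply unchanged to any number of components, including the scalar NLSE.

Two questions remain open.
We have not decided whether the finite sets $\mathcal{E}_v$ can be nonempty for networks other than stars.
Also, the argument shows that $R$ is positive but does not estimate its size.

\begin{thebibliography}{99}
\bibitem{Manakov} S.~V. Manakov, Sov. Phys. JETP \textbf{38}, 248 (1974).
\bibitem{Sobirov} Z. Sobirov, D. Matrasulov, K. Sabirov, S. Sawada and K. Nakamura, Phys. Rev. E \textbf{81}, 066602 (2010); see also arXiv:0912.1687.
\bibitem{KP} A. Kairzhan and D.~E. Pelinovsky, J. Phys. A \textbf{51}, 095203 (2018).
\bibitem{KPG} A. Kairzhan, D.~E. Pelinovsky and R.~H. Goodman, SIAM J. Appl. Dyn. Syst. \textbf{18}, 1723 (2019).
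\bibitem{YSEM} J.~R. Yusupov, K.~K. Sabirov, M. Ehrhardt and D.~U. Matrasulov, Phys. Rev. E \textbf{100}, 032204 (2019).
\bibitem{YMEM} J.~R. Yusupov, Kh.~Sh. Matyokubov, M. Ehrhardt and D.~U. Matrasulov, \textit{Manakov system on metric graphs: Modeling the reflectionless propagation of vector solitons in networks}, arXiv preprint (June 2022).
\bibitem{ACFN} R. Adami, C. Cacciapuoti, D. Finco and D. Noja, Rev. Math. Phys. \textbf{23}, 409 (2011).
\bibitem{CN} M. Caliaro and D. Noja, \textit{Confinement and orbital stability of solitons of the NLS equation on metric graphs}, arXiv:2603.09775.
\bibitem{GNN} B. Gu, C. Norton and A. Nachbin, \textit{Source-induced reflection in balanced shallow-water networks}, arXiv:2607.02581.
\bibitem{ZS} V.~E. Zakharov and A.~B. Shabat, Sov. Phys. JETP \textbf{34}, 62 (1972).
\bibitem{FIS} A.~S. Fokas, A.~R. Its and L.-Y. Sung, Nonlinearity \textbf{18}, 1771 (2005).
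\bibitem{HL} Q. Han and F. Lin, \textit{Elliptic Partial Differential Equations}, 2nd ed. (AMS, Providence, 2011), Theorem~4.1. For harmonic functions see C. Fefferman and E.~M. Stein, Acta Math. \textbf{129}, 137 (1972).
\bibitem{Caz} T. Cazenave, \textit{Semilinear Schr\"odinger Equations} (AMS, Providence, 2003), Chap.~3.
\bibitem{MM} Y. Martel and F. Merle, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{23}, 849 (2006).
\bibitem{W} M.~I. Weinstein, SIAM J. Math. Anal. \textbf{16}, 472 (1985); Comm. Pure Appl. Math. \textbf{39}, 51 (1986).
\bibitem{KS} T. Kottos and U. Smilansky, J. Phys. A \textbf{36}, 3501 (2003).
\end{thebibliography}

\end{document}
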